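\documentclass[11pt,reqno]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\EE}{\mathbb{E}}
\renewcommand*{\Pr}{\mathbb{P}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\lam}{\lambda}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\begin{document}
\title{The computational threshold for independent sets\\ of a given size in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counting independent sets in bipartite graphs (\#BIS) is the standard example of an approximate counting problem that is neither known to be tractable nor known to be NP-hard. We show that once the size of the independent sets is prescribed, the complexity can be determined at every density. For independent sets of size $\lfloor\alpha n\rfloor$ in $n$-vertex bipartite graphs of maximum degree $\Delta\ge3$, we prove:
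\begin{enumerate}
\item If $\alpha\le 1/\Delta$, there is an FPRAS and an efficient sampling scheme.
\item If $1/\Delta<\alpha<1$, neither exists unless NP=RP\@.
\end{enumerate}
The algorithms rest on an extremal theorem: at the critical fugacity, no bipartite graph of maximum degree $\Delta$ has a smaller occupancy fraction than the infinite $\Delta$-regular tree. This was previously known for vertex-transitive graphs. Both directions build on the approach of Carlson, Davies, Kolla, and Perkins to the Ising model at fixed magnetization.
\end{abstract}

\section{Introduction}

The hard-core model is a probability distribution on the independent sets of a graph. On bipartite graphs it is a ferromagnet in disguise: after exchanging `occupied' and `unoccupied' on one side, all of its correlations are positive. This has kept the usual hardness reductions out of reach. Approximating its partition function is the problem \#BIS~\cite{DGGJ}, which is widely believed not to be NP-hard.

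Carlson, Davies, Kolla, and Perkins~\cite{CDKP} discovered that a single global constraint can make a ferromagnet NP-hard. They also located the onset of hardness for the Ising model at fixed magnetization, by proving that the regular tree is extremal among graphs of bounded degree. Here we use these ideas to solve the problem of approximately counting the independent sets of a given size in a bipartite graph of maximum degree $\Delta$. The problem passes directly from tractable to NP-hard, with no \#BIS-equivalent range in between, and it does so at density exactly $1/\Delta$.

\subsection{The hard-core model on graphs and trees}\label{secTrees}

Write $i_k(G)$ for the number of independent sets of size $k$ in $G$. At fugacity $\lam>0$, the hard-core model gives an independent set $I$ the probability
\[ \mu_{G,\lam}(I)=\frac{\lam^{|I|}}{Z_G(\lam)},\qquad\text{where}\quad Z_G(\lam)=\sum_k i_k(G)\lam^k . \]
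The \emph{occupancy fraction} $\alpha_G(\lam)$ is the mean of $|I|/|V(G)|$. Conditioned on $|I|=k$, the model is uniform on the independent sets of size $k$.

The infinite $\Delta$-regular tree has a unique Gibbs measure if and only if
\[ \lam\le\lam_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}; \]
see~\cite{Kelly}. In this range the probability $\alpha_\Delta(\lam)$ that a vertex is occupied is the unique solution $p\in(0,1/2)$ of
\begin{equation}\label{eqTree}
p(1-p)^{\Delta-1}=\lam(1-2p)^{\Delta}.
\end{equation}
It increases with $\lam$, and $\alpha_\Delta(\lam_c)=1/\Delta$. By uniqueness, for $\lam\le\lam_c$ we have $\alpha_G(\lam)\to\alpha_\Delta(\lam)$ along any sequence of $\Delta$-regular graphs whose girth tends to infinity. Such graphs can be taken to be bipartite.

\subsection{Computational problems and known thresholds}

An FPRAS returns, with probability at least $2/3$, an estimate with relative error at most $\eps$, in time polynomial in $n=|V(G)|$ and $1/\eps$. An efficient sampling scheme returns a sample with total variation error at most $\eps$, in time polynomial in $n$ and $\log(1/\eps)$.

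On general graphs of maximum degree $\Delta$, approximating $Z_G(\lam)$ is tractable for $\lam\le\lam_c$~\cite{Weitz,CCYZ} and NP-hard for $\lam>\lam_c$~\cite{Sly,SS,GGSVY,GSV16}. On the class $\cB_\Delta$ of bipartite graphs of maximum degree at most $\Delta$, the range $\lam>\lam_c$ is instead equivalent to \#BIS~\cite{Cai}.

Davies and Perkins~\cite{DP} studied the coefficients $i_{\lfloor\alpha n\rfloor}(G)$. For general graphs they found the threshold density
\[ \frac{\lam_c}{1+(\Delta+1)\lam_c}\sim\frac{e}{1+e}\cdot\frac1\Delta, \]
which equals $4/17$ for $\Delta=3$. For triangle-free graphs they found the threshold asymptotically, as $(1+o(1))/\Delta$ for large $\Delta$. Their hard instances are not bipartite. Moreover, their reduction starts from the problem of approximating $Z_G(\lam)$, so on $\cB_\Delta$ it can give no more than \#BIS-hardness. This leaves open both where the bipartite threshold lies and what the complexity is above it.

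\subsection{Our results}

Our main theorem answers both questions for every degree, and it includes the threshold density itself.

\begin{theorem}\label{thmMain}
Let $\Delta\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itmAlg} There is an FPRAS for $i_k(G)$, and an efficient scheme for sampling a uniform independent set of size $k$, for all $n$-vertex graphs $G\in\cB_\Delta$ and all $k\le n/\Delta$.
\item\label{itmHard} For every rational $\alpha\in(1/\Delta,1)$ there is $\zeta>0$ such that the following holds unless \textup{NP=RP}. No randomized polynomial-time algorithm approximates $i_{\lfloor\alpha n\rfloor}(G)$ within a factor $e^{n^\zeta}$ for all $n$-vertex $G\in\cB_\Delta$. Nor does one sample a uniform independent set of this size, when there is one, within total variation distance $1/2$.
\end{enumerate}
\end{theorem}

The two parts meet because of the following extremal result.

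\begin{theorem}\label{thmExtremal}
Let $\Delta\ge3$, and suppose that $\lam=\lam_c(\Delta)$ or $\lam\le\min\{1,\lam_c(\Delta)\}$. Then every $G\in\cB_\Delta$ satisfies
\[ \alpha_G(\lam)\ge\alpha_\Delta(\lam). \]
In particular, $\alpha_G(\lam_c)\ge1/\Delta$.
\end{theorem}

Graphs of large girth show that the bound is best possible. For $\Delta\ge6$ we have $\lam_c<1$, so the theorem covers the entire uniqueness regime. Davies, Jenssen, Perkins, and Roberts~\cite{DJPR} proved the inequality for $\Delta$-regular bipartite graphs that are vertex-transitive, and left open whether transitivity is needed. The corresponding bound on the partition function, which follows by integration, is known from work of Ruozzi~\cite{Ruozzi}.

\subsection{Overview of the techniques}

\subsubsection{Algorithms}

As in~\cite{DP,CDKP}, we sample from the unconstrained model and reject samples of the wrong size. The difficulty is to show that a fugacity $\lam\le\lam_c$ is enough to reach the desired mean, which is the content of Theorem~\ref{thmExtremal}.

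The extremal theorem of~\cite{CDKP} starts from an argument of Krinsky for transitive graphs. Correlation inequalities turn the tree recursion into a local inequality that is valid in every graph, and averaging with Jensen's inequality then takes the place of transitivity. We follow this plan, starting from the FKG inequality as in~\cite{DJPR}. Let $p_u$ be the probability that $u$ is occupied, and let $s_{uv}=1-p_u-p_v$. At $\lam_c$, in a regular graph, the local inequality says that the geometric mean of the $s_{uv}$ around each vertex is at most $1-2/\Delta$. We need this bound for the arithmetic mean over all edges, so plain averaging goes the wrong way. Our remedy is to give the inequality at $u$ the weight $1-2p_u$. The edge $uv$ then receives total weight $2s_{uv}$, and the concave function $\log s$ is replaced by the convex function $s\log s$. For $\Delta\le5$ some weights could be negative, and we have to truncate them.

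\subsubsection{Hardness}

The reduction of~\cite{CDKP} replaces each vertex of a graph $H$ by a gadget with two phases. The global constraint fixes how many gadgets are in each phase. The ferromagnetic interactions between gadgets then select a minimum bisection of $H$.

This needs the constrained quantity to distinguish the two phases. For the magnetization it does. For the size of an independent set it does not: the two phases of a random regular bipartite graph favor opposite sides, but they have the same density.

We therefore build a gadget whose phases have equal weight and very different sizes. We find two trees which exert exactly the same field on a vertex at a suitable fugacity, but whose fields have different derivatives there. We attach them at mirror-image positions in a symmetric version of Sly's gadget~\cite{Sly}. This keeps the phases exactly balanced and separates their mean sizes by a constant. We then lock $K$ such units together in a chain, so that the separation grows like $K$ while the fluctuations grow like $\sqrt K$. Pairs of trees with nearly equal fields and different effects on an observable were introduced by Galanis, \v Stefankovi\v c, and Vigoda~\cite{GSV20} to prove hardness of computing averages. We give a short construction with exact equality. No estimate for the size of an independent set inside Sly's gadget is needed.

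\subsection{Related work}

Below the threshold of~\cite{DP} for general graphs, deterministic algorithms and optimal mixing of the down-up walk were obtained in~\cite{JPSS} and~\cite{JMPV}. Curticapean, Dell, Fomin, Goldberg, and Lapinskas~\cite{CDFGL} showed that approximating $i_k(G)$ is NP-hard for bipartite graphs when the degrees and $k$ are unrestricted.

The closest recent work is that of Narang, Perkins, Wang, and Wee~\cite{NPWW}. They study computational thresholds in bipartite graphs when the numbers of occupied vertices on the two sides are required to be equal, or are prescribed separately. Such constraints act on the difference between the sides, which plays the role of the magnetization. In our problem only the total is fixed.

Without any constraint, Liu and Yin~\cite{LY} approximate \#BIS in time $\exp(\widetilde O(n^{1/3}))$. See also~\cite{Narang} on separations between the bipartite and general counting problems.

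\subsection{Questions and future directions}

Theorem~\ref{thmExtremal} is all that Theorem~\ref{thmMain} requires, but it omits $1<\lam<\lam_c$ for $\Delta\le5$, as well as all $\lam>\lam_c$.

\begin{question}
Is $\alpha_G(\lam)$ at least the solution of~\eqref{eqTree} for every $G\in\cB_\Delta$ and every $\lam>0$?
\end{question}

Our sampler is also far from optimal, and it is natural to try a chain that preserves the size.

\begin{question}
Does the down-up walk on independent sets of size $k$ mix in polynomial time for all $G\in\cB_\Delta$ and $k\le n/\Delta$?
\end{question}

\subsection{Organization}

Section~\ref{secPrelim} states the results we import. Section~\ref{secHardness} proves Theorem~\ref{thmMain}\ref{itmHard}. Section~\ref{secExtremal} proves Theorem~\ref{thmExtremal}, and Section~\ref{secAlgorithms} deduces Theorem~\ref{thmMain}\ref{itmAlg}.

\section{Preliminaries}\label{secPrelim}

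We write $a=e^{\pm\eps}b$ for $e^{-\eps}b\le a\le e^{\eps}b$. The \emph{spin} $\sigma_v$ is the indicator that $v\in I$, and $\sigma_T=(\sigma_v)_{v\in T}$. Conditioning a set of vertices to be unoccupied gives the hard-core model on the graph with these vertices deleted.

Order the independent sets of a bipartite graph by inclusion on the left side and reverse inclusion on the right side. They form a distributive lattice on which $\lam^{|I|}$ is log-modular. The FKG inequality therefore gives the following.

\begin{theorem}[Fortuin--Kasteleyn--Ginibre~\cite{FKG}]\label{thmFKG}
If $G$ is bipartite and $T$ is contained in one side, then $\mu_{G,\lam}(I\cap T=\emptyset)\ge\prod_{v\in T}\mu_{G,\lam}(v\notin I)$.
\end{theorem}

Our algorithms use the Glauber dynamics, which resamples one spin at each step.

\begin{theorem}[Chen--Chen--Yin--Zhang~\cite{CCYZ}]\label{thmMixing}
Fix $\Delta\ge3$. For all $n$-vertex graphs $G$ of maximum degree at most $\Delta$ and all $\lam\le\lam_c(\Delta)$, the Glauber dynamics from any initial state is within total variation distance $\delta\le1/2$ of $\mu_{G,\lam}$ after $\poly(n)\log(1/\delta)$ steps. The polynomial depends only on $\Delta$.
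\end{theorem}

We reduce from \textsc{Min-Bisection}: given a graph $H$ with an even number of vertices, find the least number of edges between the two parts of an equal partition. This is NP-hard~\cite{GJS}.

A \emph{terminal} of a graph in $\cB_\Delta$ is a designated vertex of degree at most $\Delta-1$. Terminals come in disjoint \emph{pairs}, each with one left and one right vertex. Given $0<q_-<q_+<1$ and a sign $y$, let $Q^y$ be the product measure under which left terminals are occupied with probability $q_y$ and right terminals with probability $q_{-y}$. The next result is Sly's gadget theorem~\cite[Theorem 2.1]{Sly}, extended to all $\lam>\lam_c$ in~\cite{GGSVY,GSV16}. It is used in essentially this form in~\cite{Cai}.

\begin{theorem}[\cite{Sly,GGSVY,GSV16}]\label{thmSly}
Fix $\Delta\ge3$ and $\lam>\lam_c(\Delta)$. There are $0<q_-<q_+<1$ such that the following holds for each fixed $\eps>0$. Given $t$, a randomized algorithm runs in time $\poly(t)$ and, with probability at least $9/10$, outputs a graph $G\in\cB_\Delta$ with a set $T$ of $t$ terminal pairs and an efficiently computable \emph{phase} $Y(I)\in\{+,-\}$ such that, for all $y$ and $\tau$,
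\[ \mu_{G,\lam}(Y=y)\ge 1/\poly(t),\qquad \mu_{G,\lam}(\sigma_T=\tau\mid Y=y)=e^{\pm\eps}Q^y(\tau). \]
\end{theorem}

To \emph{join} two pairs is to add an edge from the left vertex of each to the right vertex of the other. If each pair is joined at most once, the graph stays in $\cB_\Delta$. Set
\[ \Gamma=(1-q_+q_-)^2,\qquad \rho=\frac{(1-q_+^2)(1-q_-^2)}{\Gamma}=1-\frac{(q_+-q_-)^2}{\Gamma}\in(0,1). \]
Suppose two pairs are independent, with laws $Q^y$ and $Q^{y'}$. Their spins are compatible with a join with probability $\Gamma$ if $y=y'$, and with probability $\rho\Gamma$ if $y\ne y'$.

\section{Hardness}\label{secHardness}

\subsection{The reduction and its properties}

Fix $\Delta\ge3$ and a rational $\alpha\in(1/\Delta,1)$. We first choose the fugacity at which to analyze the reduction. There are a graph $F\in\cB_\Delta$ and an open interval $J\subset(\lam_c,\infty)$ with
\begin{equation}\label{eqF}
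\alpha_F(\lam)<\alpha<\frac{\lam}{1+\lam}\qquad\text{for all }\lam\in J.
\end{equation}
Indeed, if $\alpha\le\lam_c/(1+\lam_c)$, let $F$ be a $\Delta$-regular bipartite graph whose girth is so large that $\alpha_F(\lam_c)<\alpha$, and let $J$ be a short interval with left endpoint $\lam_c$. Otherwise let $F$ be a single edge, and let $J$ be a short interval with left endpoint $\alpha/(1-\alpha)>\lam_c$. This is the only place where we use $\alpha>1/\Delta$.

For a rooted tree $A$, let $r_A(\lam)$ be the probability under $\mu_{A,\lam}$ that the root is unoccupied.

\begin{lemma}\label{lemTrees}
Every nonempty open interval $J\subset(0,\infty)$ contains an algebraic number $\lam$ with the following property. There are rooted trees $A,B$ of maximum degree at most $3$, with roots of degree $2$, such that $r_A(\lam)=r_B(\lam)$ and $r_A'(\lam)\ne r_B'(\lam)$.
\end{lemma}

Fix $F$ and $J$ as in~\eqref{eqF}, and then fix $\lam,A,B$ as in Lemma~\ref{lemTrees}. All constants in this section may depend on these choices. The next lemma supplies our gadget. Its phase may depend on some auxiliary fair coins as well as on the independent set.

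\begin{lemma}\label{lemGadget}
Given a sufficiently large $t$, a randomized algorithm runs in time $\poly(t)$ and, with probability at least $9/10$, outputs the following: an integer $w\le\poly(t)$, a graph $C\in\cB_\Delta$ on at most $w^2$ vertices with a set $T$ of $t$ terminal pairs, and an efficiently computable phase $Y$. For some $m_+,m_-\in[0,w^2]$ these satisfy, under $\mu_{C,\lam}$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itmProduct} $\Pr(Y=y,\ \sigma_T=\tau)=\frac12e^{\pm1}Q^y(\tau)$ for all $y$ and $\tau$;
\item\label{itmGap} $|m_+-m_-|\ge t^2w$;
\item\label{itmConc} $\Pr\big(\big||I|-m_Y\big|>w\big)\le e^{-\Omega(t)}$.
\end{enumerate}
\end{lemma}

Let $H$ be an instance of \textsc{Min-Bisection} on $h$ vertices, where $h$ is large and even. Apply Lemma~\ref{lemGadget} with $t=h^5$, and form $H^C\in\cB_\Delta$ as follows.
\begin{itemize}
\item Take one copy of $C$ for each vertex of $H$.
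\item Make $2h^2$ joins between two copies if the corresponding vertices are adjacent, and $h^2$ joins if they are not. Use each terminal pair at most once.
\end{itemize}
The total number $\ell$ of joins is at most $h^4$.

It remains to adjust the density. We add copies of $F$, following~\cite{DP}, and isolated vertices, following~\cite{CDKP}. By varying the number of isolated vertices, we can use the single density $\alpha$ to examine the independent sets of $H^C$ near any size $x$.

\begin{lemma}\label{lemPadding}
Let $S$ be a sufficiently large integer, let $G\in\cB_\Delta$ have at most $S$ vertices, and let $x\in\{0,\dots,S\}$. In time $\poly(S)$ one can construct a disjoint union $R_x$ of $O(S)$ copies of $F$ and $O(S)$ isolated vertices with the following property. Put $G_x=G\sqcup R_x$, $k_x=\lfloor\alpha|V(G_x)|\rfloor$, and $\phi_x(j)=\mu_{R_x,\lam}(|I|=k_x-j)$. Then, for an absolute $c>0$,
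\[ \phi_x(j)\ge cS^{-1/2}\ \text{ if }|j-x|\le\sqrt S,\qquad \phi_x(j)\le c^{-1}e^{-c(j-x)^2/S}\ \text{ for all }j. \]
\end{lemma}

\begin{proof}
Suppose $R_x$ has $a$ copies of $F$ and $b$ isolated vertices, and let $X$ be the size of a sample from $\mu_{R_x,\lam}$. Then
\[ k_x-\EE X=\alpha|V(G)|+a|V(F)|\big(\alpha-\alpha_F(\lam)\big)-b\Big(\frac{\lam}{1+\lam}-\alpha\Big)+O(1). \]
By~\eqref{eqF} we can choose $a=\Theta(S)$ so that the second term is at least $2S$. We can then choose $b=\Theta(S)$ so that $k_x-\EE X=x+O(1)$. Thus $\phi_x(j)$ is the probability that $X$ takes a given integer value at distance $|j-x|+O(1)$ from its mean.

The upper bound is Hoeffding's inequality. For the lower bound, Chebyshev's inequality shows that with probability at least $1/2$ the contribution of the copies of $F$ is within $O(\sqrt S)$ of its mean. The isolated vertices contribute an independent binomial variable. By Stirling's formula, it takes each integer value within $O(\sqrt S)$ of its mean with probability $\Omega(S^{-1/2})$.
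\end{proof}

Splitting an independent set of $G_x$ into its parts in $G$ and $R_x$ gives
\begin{equation}\label{eqPadding}
\frac{\lam^{k_x}\,i_{k_x}(G_x)}{Z_{R_x}(\lam)}=\sum_{I\text{ independent in }G}\lam^{|I|}\phi_x(|I|).
\end{equation}
Likewise, a uniform independent set of size $k_x$ in $G_x$ restricts to $I$ with probability proportional to $\lam^{|I|}\phi_x(|I|)$.

\subsection{Proof of Theorem~\ref{thmMain}\ref{itmHard}}

We assume Lemmas~\ref{lemTrees} and~\ref{lemGadget} for now, and suppose that the construction of $C$ has succeeded. Apply Lemma~\ref{lemPadding} to $G=H^C$ with $S=(2hw)^2$, for every $x\in\{0,\dots,S\}$.

Let $I$ be the union of independent samples from $\mu_{C,\lam}$ on the $h$ copies of $C$, and let $\mathbf Y\in\{+,-\}^{V(H)}$ be the vector of their phases. Let $\cC$ be the event that $I$ is compatible with all the joins. Define
\[ W(x)=\Gamma^{-\ell}\,\EE\big[\mathbf 1_{\cC}\,\phi_x(|I|)\big]. \]
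This equals~\eqref{eqPadding} up to a factor that does not depend on $x$.

For a vector $\mathbf y$ with $j$ plus signs, let $\kappa(\mathbf y)=j(h-j)+\cut_H(\mathbf y)$, where $\cut_H(\mathbf y)$ counts the edges of $H$ whose ends have different signs. Exactly $h^2\kappa(\mathbf y)$ joins connect copies with different signs. By Lemma~\ref{lemGadget}\ref{itmProduct},
\begin{equation}\label{eqPhaseWeight}
\Gamma^{-\ell}\,\Pr(\mathbf Y=\mathbf y,\ \cC)=\rho^{h^2\kappa(\mathbf y)}e^{O(h)}.
\end{equation}
Let $\kappa_j\le h^2$ be the minimum of $\kappa$ over vectors with $j$ plus signs. Then $\kappa_0=\kappa_h=0$, every other $\kappa_j$ is at least $1$, and $\kappa_{h/2}-h^2/4$ is the size of a minimum bisection of $H$.

Put $x_j=jm_++(h-j)m_-$ and $L=2h^4w$. By Lemma~\ref{lemGadget}\ref{itmGap}, the $x_j$ form an arithmetic progression in $[0,S]$ with gaps larger than $10L$. Call an outcome \emph{bad} if in some copy of $C$ the size differs from $m_Y$ by more than $w$. By Lemma~\ref{lemGadget}\ref{itmConc} and $\ell\le h^4$,
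\begin{equation}\label{eqBad}
\Gamma^{-\ell}\,\Pr(\text{bad})\le e^{-\Omega(h^5)}.
\end{equation}
This is negligible compared with~\eqref{eqPhaseWeight}, which is always at least $e^{-O(h^4)}$.

An outcome which is not bad and has $j$ plus phases satisfies $\big||I|-x_j\big|\le hw=\sqrt S/2$. For such an outcome, Lemma~\ref{lemPadding} gives $\phi_x(|I|)\ge1/\poly(h)$ if $|x-x_j|\le1$. It gives $\phi_x(|I|)\le e^{-\Omega(h^6)}$ if $|x-x_j|>2L$, because $L^2/S=h^6$. Together with $\phi_x\le1$, \eqref{eqPhaseWeight} and~\eqref{eqBad}, this yields
\begin{equation}\label{eqW}
\begin{aligned}
W(x)&\ge\rho^{h^2\kappa_j}e^{-O(h)} &&\text{if }|x-x_j|\le1,\\
W(x)&\le\rho^{h^2\kappa_j}e^{O(h)} &&\text{if }|x-x_j|\le2L,\\
W(x)&\le e^{-\Omega(h^5)} &&\text{if }|x-x_j|>2L\text{ for every }j.
\end{aligned}
\end{equation}

\emph{Counting.} Each $G_x$ has $\poly(h)$ vertices, so we can fix $\zeta>0$ with $|V(G_x)|^\zeta\le h$. Suppose an approximation algorithm as in the theorem exists. Run it on every $G_x$, taking medians of repeated runs so that all estimates are correct with high probability. Since $\lam$ is algebraic, we can compute $\lam^{k_x}/Z_{R_x}(\lam)$ within a factor $2$. We obtain numbers $\widehat W(x)=M\,W(x)e^{O(h)}$, where $M$ is unknown but independent of $x$.

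By~\eqref{eqW}, their maximum is $\widehat W_{\max}=Me^{O(h)}$. Consider the set of $x$ with $\widehat W(x)\ge\rho^{h^2/2}\widehat W_{\max}$. It contains the integers nearest to $x_0$ and $x_h$, and each of its elements is within $2L$ of $x_0$ or $x_h$. The midpoint $\bar x$ of its least and greatest elements is therefore within $2L$ of $x_{h/2}$. The interval $[\bar x-3L,\bar x+3L]$ contains the integer nearest to $x_{h/2}$, and it is more than $2L$ away from every other $x_j$. Hence
\[ \max_{|x-\bar x|\le3L}\widehat W(x)\big/\widehat W_{\max}=\rho^{h^2\kappa_{h/2}}e^{O(h)}. \]
This determines the integer $\kappa_{h/2}$ up to an error $O(1/h)$, and so determines it exactly.

\emph{Sampling.} Let $x$ be the integer nearest to $x_{h/2}$. Draw a uniform independent set of size $k_x$ in $G_x$ and compute its phase vector. This vector equals $\mathbf y$ with probability
\[ \Gamma^{-\ell}\,\EE\big[\mathbf 1_{\cC}\mathbf 1_{\mathbf Y=\mathbf y}\,\phi_x(|I|)\big]\big/W(x). \]
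By the estimates above, the numerators for all $\mathbf y$ other than minimum bisections sum to at most $\rho^{h^2(\kappa_{h/2}+1)}e^{O(h)}+e^{-\Omega(h^5)}=o(W(x))$. Now run a sampler with total variation error $1/2$ on every $G_x$, and keep the best bisection found. It is a minimum bisection with probability at least $1/2-o(1)$, which repetition amplifies.

In either case \textsc{Min-Bisection} is in BPP, which implies NP=RP\@. \qed

\subsection{Proof of Lemma~\ref{lemTrees}}

For a rooted tree, let $\xi=1/r-1$ be the odds that the root is occupied. Then $\xi=\lam\prod(1+\xi')^{-1}$, where $\xi'$ ranges over the odds of the subtrees below the root.

Let $P^1_m$ be the path on $m$ vertices, rooted at an end. Let $P^2_m$ be the same path with a leaf attached to each vertex. The odds $\xi_{i,m}$ of $P^i_m$ satisfy
\[ \xi_{i,0}=0,\qquad \xi_{i,m+1}=\frac{a_i}{1+\xi_{i,m}},\qquad\text{where}\quad a_1=\lam,\quad a_2=\frac{\lam}{1+\lam}. \]
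Let $\xi_i>0$ solve $\xi_i(1+\xi_i)=a_i$, and put $\theta_i=\xi_i/(1+\xi_i)\in(0,1)$. Induction gives
\[ 1+\xi_{i,m}=(1+\xi_i)\,\frac{1-(-\theta_i)^{m+2}}{1-(-\theta_i)^{m+1}}. \]
For even $m$ it follows that
\begin{equation}\label{eqg}
g_{i,m}(\lam):=\log\frac{1+\xi_{i,2m}}{1+\xi_{i,m}}=(1+\theta_i)\,\theta_i^{m+1}\big(1+o(1)\big).
\end{equation}
Here the $o(1)$ term and its derivative in $\lam$ tend to zero locally uniformly as $m\to\infty$.

Let $A$ consist of a root with subtrees $P^1_{2m}$ and $P^2_{m'}$. Let $B$ consist of a root with subtrees $P^1_m$ and $P^2_{2m'}$. Both trees satisfy the degree conditions, and
\[ \log\xi_B-\log\xi_A=g_{1,m}-g_{2,m'}. \]
It suffices to find $m,m'$ for which this function has a simple zero in $J$.

The function $\chi(\lam)=\log\theta_1/\log\theta_2$ is positive and real analytic on $(0,\infty)$. It tends to $0$ as $\lam\to\infty$, since $\theta_1\to1$ while $\theta_2$ stays bounded away from $1$. So $\chi$ is not constant, and there is $\lam_0\in J$ with $\chi'(\lam_0)\ne0$. Let $m,m'\to\infty$ through even values with $m'/m\to\chi(\lam_0)$. By~\eqref{eqg},
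\[ \frac1m\big(\log g_{1,m}-\log g_{2,m'}\big)\longrightarrow\big(\chi(\lam)-\chi(\lam_0)\big)\log\theta_2 \]
uniformly near $\lam_0$, together with first derivatives. The limit has a simple zero at $\lam_0$. For large $m$, the function $g_{1,m}-g_{2,m'}$ therefore has a simple zero in $J$. This zero is algebraic, because $r_A-r_B$ is a nonzero rational function with rational coefficients. \qed

\subsection{Proof of Lemma~\ref{lemGadget}}

Let $r=r_A(\lam)=r_B(\lam)$ and $\tilde q_\pm=rq_\pm/(1-q_\pm+rq_\pm)$. Fix $\eps\in(0,1/10)$ so small that $e^{-2\eps}\tilde q_+>e^{2\eps}\tilde q_-$. We begin by making Sly's gadget exactly symmetric. Doubling a gadget to balance its phases is an idea from~\cite{Cai}.

\begin{lemma}\label{lemUnit}
Given a large $t'$, one can construct in time $\poly(t')$, with probability at least $9/10$, a graph $U\in\cB_\Delta$ with the following properties. It has an automorphism $\iota$ of order two which exchanges its sides, a set $T$ of $t'$ terminal pairs of the form $(v,\iota v)$, and an efficiently computable phase $Y$. Under $\mu_{U,\lam}$, the pair $(\iota I,-Y)$ has the same law as $(I,Y)$, and
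\begin{equation}\label{eqUnit}
\Pr(Y=y,\ \sigma_T=\tau)=\tfrac12e^{\pm\eps}Q^y(\tau)\qquad\text{for all }y,\tau.
\end{equation}
\end{lemma}

\begin{proof}
Take $G_1$ from Theorem~\ref{thmSly}, with accuracy $\eps/6$ and $t_0+t'$ pairs. Call its phase $Y_1$, and let $\pi_\pm$ be the probabilities of the two phases. Let $G_2$ be a copy of $G_1$ with left and right exchanged, and let $Y_2$ be the negative of the copied phase. Then $G_2$ also satisfies the conclusion of Theorem~\ref{thmSly}, and $\Pr(Y_2=y)=\pi_{-y}$.

Form $U$ by joining each of the first $t_0$ pairs of $G_1$ to its own copy, and let $\iota$ exchange $G_1$ and $G_2$. The terminals of $U$ are the $t'$ remaining left terminals of $G_1$ and their images. Set $Y=Y_1$ if $Y_1=Y_2$, and let $Y$ be a fair coin otherwise. The map $\iota$ sends $(Y_1,Y_2)$ to $(-Y_2,-Y_1)$, which proves the symmetry.

Now sample $G_1$ and $G_2$ independently. The probability that the joins are respected, $Y_1=Y_2=y$, and $\sigma_T=\tau$ is
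\[ e^{\pm\eps/3}\pi_+\pi_-\Gamma^{t_0}Q^y(\tau). \]
The probability that the joins are respected and $Y_1\ne Y_2$ is at most $e^{\eps/3}(\rho\Gamma)^{t_0}$. We have $\pi_+\pi_-\ge1/\poly(t_0+t')$ and $Q^y(\tau)\ge e^{-O(t')}$. So if $t_0$ is a large constant multiple of $t'$, the second probability is at most $\eps/6$ times the first, for all $y$ and $\tau$. The event $\{Y=y,\sigma_T=\tau\}$ then has weight proportional to $e^{\pm\eps/2}Q^y(\tau)$, and normalizing gives~\eqref{eqUnit}.
\end{proof}

\paragraph{The construction.}
Apply Lemma~\ref{lemUnit} with $t'=2t+1$. Divide the pairs of $U$ into an \emph{entrance} of $t$ pairs, an \emph{exit} of $t$ pairs, and a spare pair $(u,\iota u)$. Add an edge from $u$ to the root of a copy of $A$, and an edge from $\iota u$ to the root of a copy of $B$. Call the result a \emph{unit}, and let $n=\poly(t)$ be its number of vertices. Set
\[ K=n^2t^7,\qquad w=n\sqrt{tK}=n^2t^4. \]
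The graph $C$ consists of $K$ units, with the exit of unit $i$ joined pair by pair to the entrance of unit $i+1$. It lies in $\cB_\Delta$ and has $nK\le w^2$ vertices. Its terminal set $T$ is the entrance of the first unit. Write $Y_i$ for the phase of unit $i$, and let $Y=Y_1$. Let $\cE_y$ be the event that all the $Y_i$ equal $y$, and define $m_y=\EE\big[|I|\bigm|\cE_y\big]$.

We use two observations, which hold for a chain of any length.

\emph{Symmetry.} Summing over the spins in an attached tree multiplies the weight of the remaining configuration by a constant, and by a further factor $r$ if the adjacent spare terminal is occupied. This factor is the same for $A$ and $B$. Applying $\iota$ to every copy of $U$ also preserves the joins. So the joint law of the phases and the spins outside the trees is invariant under applying $\iota$ everywhere and negating all phases. In particular, each $Y_i$ is uniform.

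\emph{Conditional laws.} By~\eqref{eqUnit}, the joint law of the phases $y_i$ and the terminal spins $\tau_i$ of the units is proportional to
\begin{equation}\label{eqJoint}
\mathbf 1\{\text{the joins are respected}\}\prod_i\eta(y_i,\tau_i)\,Q^{y_i}(\tau_i)\,r^{\tau_i(u)+\tau_i(\iota u)},
\end{equation}
where $\eta(y,\tau)=e^{\pm\eps}$. Consider a set of terminals in one unit, and condition on all phases and all other terminals. Only one factor $\eta$ then varies. So the conditional law is within a factor $e^{\pm2\eps}$ of what it would be if $\eta$ were identically $1$.

\paragraph{Proof of~\ref{itmProduct}.}
The entrance of the first unit is not joined to anything. Given $Y_1=y$, its law is therefore $e^{\pm2\eps}Q^y$. Since $Y_1$ is uniform, \ref{itmProduct} follows. The same holds for the exit of the last unit.

\paragraph{Proof of~\ref{itmGap}.}
Let $u_i$ be the copy of $u$ in unit $i$. Condition on the phases and on all spins outside the trees. The expected number of occupied vertices in the $i$th copy of $A$ is then a constant plus $a\sigma_{u_i}$, where
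\[ a=\lam\frac{d}{d\lam}\log\frac{Z_{A-\mathrm{root}}(\lam)}{Z_A(\lam)}=\frac{\lam r_A'(\lam)}{r}. \]
For $B$ it is a constant plus $b\sigma_{\iota u_i}$, where $b=\lam r_B'(\lam)/r\ne a$. By symmetry, the vertices outside the trees contribute equally to $m_+$ and $m_-$. Also by symmetry, passing from $\cE_+$ to $\cE_-$ exchanges the means of $\sigma_{u_i}$ and $\sigma_{\iota u_i}$. Thus
\[ m_+-m_-=(a-b)\sum_{i=1}^K\EE\big[\sigma_{u_i}-\sigma_{\iota u_i}\bigm|\cE_+\big]. \]
By the observation on conditional laws, each term of the sum is at least the positive constant $e^{-2\eps}\tilde q_+-e^{2\eps}\tilde q_-$. Hence $|m_+-m_-|=\Omega(K)=\Omega(t^3w)$, which proves~\ref{itmGap}.

\paragraph{Proof of~\ref{itmConc}.}
Remove the joins between units $i$ and $i+1$. This leaves two independent chains, in which $Y_i$ and $Y_{i+1}$ are uniform. Given these phases, the freed exit and entrance have laws $e^{\pm2\eps}Q^{Y_i}$ and $e^{\pm2\eps}Q^{Y_{i+1}}$. Restoring the joins amounts to conditioning on compatibility, so in $C$,
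\begin{equation}\label{eqLocked}
\Pr(Y_i\ne Y_{i+1})\le e^{8\eps}\rho^t.
\end{equation}

Next condition on $\cE_y$. Let $X_i$ be the configuration on unit $i$, and let $\omega_i$ be its restriction to the exit. The law of $(X_{i+1},\dots,X_K)$ given $(X_1,\dots,X_i)$ depends only on $\omega_i$. In~\eqref{eqJoint}, the exit of unit $i+1$ interacts with its entrance only through one factor $\eta$. So the law of $\omega_{i+1}$ given $\omega_i$ is within a factor $e^{\pm2\eps}$ of a law that does not depend on $\omega_i$. Each step of the Markov chain $(\omega_i)$ therefore contracts total variation distance by a factor $1-e^{-2\eps}\le1/2$.

It follows that, for $j\ge i$, changing $X_i$ changes the conditional law of $X_{j+1}$ by at most $2^{-(j-i)}$ in total variation. The Doob martingale of $|I|$ with respect to $X_1,\dots,X_K$ thus has increments at most $n+n\sum_{j\ge0}2^{-j}=3n$. Azuma's inequality gives
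\[ \Pr\big(\big||I|-m_y\big|>w\bigm|\cE_y\big)\le2\exp\Big(-\frac{w^2}{18n^2K}\Big)=2e^{-t/18}. \]
By~\eqref{eqLocked}, neither $\cE_+$ nor $\cE_-$ occurs with probability at most $Ke^{8\eps}\rho^t=e^{-\Omega(t)}$. This proves~\ref{itmConc}. \qed

\section{Extremal bounds on the occupancy fraction}\label{secExtremal}

Fix $G\in\cB_\Delta$ on $n$ vertices and $\lam\le\lam_c$. Probabilities in this section refer to $\mu_{G,\lam}$. Let $p_u=\Pr(u\in I)$ and $s_{uv}=1-p_u-p_v$. For an edge $uv$, the number $s_{uv}>0$ is the probability that both ends are unoccupied.

\begin{lemma}\label{lemLocal}
For every vertex $u$,
\begin{equation}\label{eqLocal}
\lam\prod_{v\in N(u)}s_{uv}\le p_u(1-p_u)^{\deg(u)-1}.
\end{equation}
For every edge $uv$ we have $p_u\le\lam s_{uv}$. If $\Delta=3$, $\lam=4$, and $\deg(u)=3$, then $p_u\le3s_{uv}$.
\end{lemma}

\begin{proof}
Removing $u$ from an independent set shows that
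\begin{equation}\label{eqRemove}
p_u=\lam\,\Pr(u\text{ and all its neighbors are unoccupied}).
\end{equation}
Given $u\notin I$, a neighbor $v$ is unoccupied with probability $s_{uv}/(1-p_u)$. Applying Theorem~\ref{thmFKG} to $N(u)$ in $G-u$ gives~\eqref{eqLocal}. The bound $p_u\le\lam s_{uv}$ is immediate from~\eqref{eqRemove}.

For the last claim, note that at fugacity $4$ any vertex of any graph is unoccupied with probability at least $1/5$. A vertex of degree at most $2$ thus has odds at least $4/25$ of being occupied, so it is unoccupied with probability at most $25/29$. Condition on $u,v\notin I$, and apply this in turn to the two other neighbors of $u$. Then~\eqref{eqRemove} gives $p_u\le4(25/29)^2s_{uv}<3s_{uv}$.
\end{proof}

We now average~\eqref{eqLocal}. Let $p=\alpha_\Delta(\lam)\le1/\Delta$, and define
\[ f(x)=\frac1\Delta\log\big(x(1-x)^{\Delta-1}\big),\qquad D(x)=f(p)+f'(p)(x-p)-f(x). \]
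The function $f$ is concave, with its maximum at $1/\Delta$. So $f'(p)\ge0$, and $D$ is convex and nonnegative with $D(p)=0$.

Let $g\colon(0,1)\to[0,\infty)$ be a nonincreasing function that vanishes on $[1/2,1)$. For $x,y\in(0,1)$ set
\[ z=z(x,y)=\frac{1-x-y}{1-2p}, \]
\[ \Psi(x,y)=g(x)\big(\log z+D(x)\big)+g(y)\big(\log z+D(y)\big)-z+1, \]
where a term whose weight $g$ is zero is omitted. Let $\cA$ be the multiset of ordered pairs consisting of both orientations of every edge, together with $\Delta-\deg(u)$ copies of the \emph{loop} $(u,u)$ for every $u$. It is symmetric, and each vertex comes first in exactly $\Delta$ pairs. The value $\Psi(p_u,p_v)$ is defined for every $(u,v)\in\cA$, since $z\le0$ occurs only for loops with $p_u\ge1/2$.

\begin{lemma}\label{lemAverage}
If $\sum_{(u,v)\in\cA}\Psi(p_u,p_v)\ge0$, then $\alpha_G(\lam)\ge p$.
\end{lemma}

\begin{proof}
Write $z_{uv}=z(p_u,p_v)$. If $p_u<1/2$, then $0<s_{uu}\le1-p_u$, so~\eqref{eqLocal} gives
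\[ \lam\prod_{v:(u,v)\in\cA}s_{uv}\le e^{\Delta f(p_u)}. \]
By~\eqref{eqTree} we have $\lam(1-2p)^\Delta=e^{\Delta f(p)}$. Dividing and taking logarithms,
\[ \sum_{v:(u,v)\in\cA}\big(\log z_{uv}+D(p_u)\big)\le\Delta f'(p)(p_u-p). \]
Multiply by $g(p_u)$ and sum over $u$. Since $g$ is nonincreasing, $g(x)(x-p)\le g(p)(x-p)$ for all $x$. Hence
\[ \sum_{(u,v)\in\cA}g(p_u)\big(\log z_{uv}+D(p_u)\big)\le\Delta n\,f'(p)g(p)\big(\alpha_G(\lam)-p\big). \]
We also have $\sum_{(u,v)\in\cA}(1-z_{uv})=2\Delta n(\alpha_G(\lam)-p)/(1-2p)$. By the symmetry of $\cA$,
\[ \sum_{(u,v)\in\cA}\Psi(p_u,p_v)\le2\Delta n\Big(f'(p)g(p)+\frac1{1-2p}\Big)\big(\alpha_G(\lam)-p\big). \]
The coefficient of $\alpha_G(\lam)-p$ is positive, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExtremal}]
We verify the hypothesis of Lemma~\ref{lemAverage}. Let
\[ g_0(x)=\frac{\max\{1/2-x,0\}}{1-2p}. \]
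We use two facts throughout. First, a loop with $p_u\ge1/2$ has $\Psi=1-z\ge1$. Second, suppose that $x,y\le1/2$, that $z>0$, and that $g=g_0$ at $x$ and $y$. Then $g(x)+g(y)=z$, and so
\begin{equation}\label{eqConvex}
\Psi(x,y)\ge z\log z-z+1\ge0.
\end{equation}

\medskip\noindent\emph{Case 1: $\lam\le\min\{1,\lam_c\}$.} Take $g=g_0$. Every $p_u$ is at most $\lam/(1+\lam)\le1/2$, so the two facts cover all pairs. This completes the proof for $\Delta\ge6$, and leaves $\lam=\lam_c$ for $\Delta\le5$. From now on $p=1/\Delta$ and $D(x)=f(p)-f(x)$.

\medskip\noindent\emph{Case 2: $\Delta\in\{4,5\}$ and $\lam=\lam_c\le27/16$.} Take $g=g_0$ again. It remains to consider an edge whose marginals satisfy $x>1/2>y$. Put $m=g(y)$ and $\theta=z/m<1$. Lemma~\ref{lemLocal} gives $1-x-y\ge(1-y)/(1+\lam)$, so $\theta\ge2/(1+\lam)\ge32/43$. We can write
\[ \frac{\Psi(x,y)}{m}=\Big(\log m+\frac1m-1\Big)+D(y)+\big(\log\theta-\theta+1\big). \]
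The first two terms are nonnegative, and the third is at least $\log(32/43)+11/43>-0.04$. If $m\le3/4$, the first term is at least $\log(3/4)+1/3>0.04$. If $m>3/4$ and $\Delta=4$, then $y<1/8$ and $D(y)>D(1/8)>0.05$. If $m>3/4$ and $\Delta=5$, then $y<1/20$ and $D(y)>D(1/20)>0.13$. In each case $\Psi>0$.

\medskip\noindent\emph{Case 3: $\Delta=3$ and $\lam=4$.} Take $g=\min\{g_0,3/4\}$. Thus $g=3/4$ on $(0,1/4]$ and $g(x)=3/2-3x$ on $[1/4,1/2]$, while $z=3(1-x-y)$. For $t\in[0,1)$,
\begin{equation}\label{eqD}
D\Big(\frac{1-t}{3}\Big)=-\frac13\log\Big(1-\frac{3t^2}{4}-\frac{t^3}{4}\Big)\ge\max\Big\{\frac{t^2}{4},\ \frac{3t}{4}-\frac13\Big\}.
\end{equation}
The second lower bound comes from the tangent at $t=2/3$, where the value is $\frac13\log\frac{27}{16}>\frac16$ and the slope is $\frac34$. Assume $y\le x$. Pairs with $y\ge1/4$ and $x\le1/2$ are covered by the two facts above, as are loops with $x\ge1/2$. Three ranges remain.

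\smallskip
(i) \emph{$y<1/4\le x\le1/2$.} Put $t=1-3y$ and $\delta=t-1/4>0$. Then $g(x)+g(y)=z-\delta$, so
\[ \Psi\ge(z\log z-z+1)-\delta\log z+\tfrac34D(y). \]
This is nonnegative if $z\le1$. If $z>1$, then $z\log z-z+1\ge\frac12(\log z)^2$, and hence $\Psi\ge\frac34D(y)-\frac12\delta^2$. For $t\le1/2$ we have $\delta\le t/2$, so~\eqref{eqD} gives $\Psi\ge3t^2/16-t^2/8\ge0$. For $t\ge1/2$ it gives $\Psi\ge\frac{9t}{16}-\frac14-\frac12(t-\frac14)^2$. This function is concave, with values $0$ at $t=1/2$ and $1/32$ at $t=1$.

\smallskip
(ii) \emph{$y\le x<1/4$.} Put $t=1-3(x+y)/2$, so that $z=1+2t$. By the convexity of $D$,
\[ \Psi\ge\tfrac32\log(1+2t)-2t+\tfrac32D\Big(\frac{1-t}{3}\Big). \]
The function $\frac32\log(1+2t)-2t$ is concave and is nonnegative at $0$ and $1/2$. This handles $t\le1/2$. Adding $\frac32(\frac{3t}{4}-\frac13)$ gives a concave function that is positive at $1/2$ and $1$, which by~\eqref{eqD} handles $t\ge1/2$.

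\smallskip
(iii) \emph{$y<1/2<x$.} Here $x=p_u$ and $y=p_v$ for an edge $uv$. Put $m=g(y)\le3/4$, so that
\[ \Psi=\psi(z)+mD(y),\qquad\text{where}\quad\psi(z)=m\log z-z+1. \]
For fixed $y$ this is concave in $z$. It is nonnegative at $z=1$. It is also nonnegative at $z=3/2-3y$, which corresponds to $x=1/2$ and has been treated already. Since $z<3/2-3y$, we get $\Psi\ge0$ whenever $z\ge1$.

Now let $z_1=3/8+m/4$. As a function of $m\in[0,3/4]$, the quantity $\psi(z_1)$ has derivative
\[ \log z_1+\frac{m}{4z_1}-\frac14\le\log\frac9{16}+\frac13-\frac14<0. \]
At $m=3/4$ it equals $\frac34\log\frac9{16}+\frac7{16}>0.005$. So $\psi(z_1)>0$, and by concavity $\psi\ge0$ on $[z_1,1]$. Thus $\Psi\ge0$ whenever $z\ge z_1$.

From $m\le3/2-3y$ we get $\frac34(1-y)\ge z_1$. If $\deg(u)=3$, Lemma~\ref{lemLocal} gives $1-y=p_u+s_{uv}\le4s_{uv}$. Hence $z\ge z_1$ and $\Psi\ge0$. If $\deg(u)\le2$, the lemma gives $1-y\le5s_{uv}$, and so $z\ge\frac45z_1$. Then either $z\ge z_1$, or
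\[ \Psi\ge\psi(z_1)+m\log(z/z_1)\ge-\tfrac34\log\tfrac54>-\tfrac14. \]

\smallskip
In summary, a pair can have $\Psi<0$ only if it is an edge at a vertex $u$ with $p_u>1/2$ and $\deg(u)\le2$. Such a vertex accounts for at most four ordered pairs of this kind, each with $\Psi>-1/4$. It also has a loop, with $\Psi\ge1$. The sum over $\cA$ is therefore nonnegative.
\end{proof}

\section{Algorithms}\label{secAlgorithms}

We now prove Theorem~\ref{thmMain}\ref{itmAlg}. Let $G\in\cB_\Delta$ have $n$ vertices. The case $k=0$ is trivial, so let $1\le k\le n/\Delta$.

\subsection{Finding a good fugacity}

Let $\lam_j=\lam_c(1+1/n)^{-j}$ for $0\le j\le N$, where $N=O(n\log n)$ is the least index with $\lam_N\le1/n$. Write $\pi_j=\mu_{G,\lam_j}(|I|=k)$. The algorithms of~\cite{DP,CDKP} bound such probabilities using central limit theorems. These need not hold at $\lam_c$, so we use a bottleneck argument instead.

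\begin{lemma}\label{lemHit}
There is a polynomial $P$, depending only on $\Delta$, such that $\max_j\pi_j\ge1/P(n)$.
\end{lemma}

\begin{proof}
The mean of $|I|$ is continuous in $\lam$ and at most $\lam n$. By Theorem~\ref{thmExtremal} it is at least $k$ at $\lam_c$. So it equals $k$ at some $\lam\in[1/n,\lam_c]$. Let $\mu=\mu_{G,\lam}$. Since $|I|$ takes values in $\{0,\dots,n\}$ and has mean $k$, both $\mu(|I|\ge k)$ and $\mu(|I|\le k)$ are at least $1/n$.

Suppose that $\mu(|I|=k)<1/(2n)$. Then $\mu(|I|<k)$ and $\mu(|I|>k)$ are both at least $1/(2n)$. By Theorem~\ref{thmMixing}, the Glauber dynamics is within distance $1/(4n)$ of $\mu$ after some number $M=\poly(n)$ of steps. Start it from $\mu$. With probability at least $1/(8n^2)$, the size is below $k$ at time $0$ and above $k$ at time $M$. The size changes by at most one per step, so on this event it equals $k$ at some time in between. By stationarity and a union bound, $\mu(|I|=k)\ge1/(8n^2M)$.

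In either case $\mu(|I|=k)\ge1/\poly(n)$. Some $\lam_j$ is within a factor $1+1/n$ of $\lam$, and replacing $\lam$ by $\lam_j$ changes the probability of each independent set by a factor at most $e$.
\end{proof}

\subsection{Sampling and counting}

\begin{proof}[Proof of Theorem~\ref{thmMain}\ref{itmAlg}]
We describe both algorithms using exact samples from the measures $\mu_{G,\lam_j}$. Each uses polynomially many samples. By Theorem~\ref{thmMixing} and a coupling, these can be replaced by runs of the Glauber dynamics, at an additional failure probability of $\eps/10$.

To sample, draw $\lceil P(n)\log(2/\eps)\rceil$ independent sets at each $\lam_j$, and output the first one of size $k$. If there is none, output $k$ vertices from the larger side of $G$. By Lemma~\ref{lemHit}, a set of size $k$ is found with probability at least $1-\eps/2$. Given that one is found, it is uniform.

To count, use the identity
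\[ i_k(G)=\pi_j\,Z_G(\lam_j)\,\lam_j^{-k}. \]
Estimate every $\pi_j$ by sampling, to additive error $\eps/(10P(n))$, and choose the $j$ with the largest estimate. By Lemma~\ref{lemHit}, that estimate has relative error at most $\eps/8$. Next,
\[ \frac1{Z_G(\lam_j)}=\mu_{G,\lam_N}(I=\emptyset)\prod_{i=j}^{N-1}\EE_{\mu_{G,\lam_i}}\big[(1+1/n)^{-|I|}\big]. \]
Each factor is the mean of a $[0,1]$-valued random variable and is at least $1/e$. So $\poly(n,1/\eps)$ samples estimate the product to relative error $\eps/8$ with high probability. Combining the two estimates gives an FPRAS\@.
\end{proof}

\end{document}
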